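# A short proof of the chemical recurrence conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly reversible stochastic mass-action systems are non-explosive and positive recurrent. This was proved in November 2026 by Cappelletti and Cuniberti, and by Peng, Deng, Zou and Li. Both proofs build local Lyapunov functions from optimal reaction paths and then glue them together. We give a short proof that needs neither construction. If a moment bound for the occupation measures failed, an exponential tilt would concentrate them along a single logarithmic direction. The tails of the tilted measure then define a test function that violates the balance of probability flux. The proof also gives factorial tail bounds, and it allows the rate coefficients to vary subpolynomially with the state.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\dots\}$ and $|x|=\sum_i x_i$, and order vectors coordinatewise. A *reaction network* is a finite set of reactions $y\to y'$ with $y\ne y'$ in $\mathbb N^d$. It is *weakly reversible* if, for every reaction $y\to y'$, some directed path of reactions leads from $y'$ back to $y$.

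A *step* is a pair $(u,y\to y')$ with $u\in\mathbb N^d$. It leads from the state $x=u+y$ to the state $x'=u+y'$, at rate
$$\lambda_{y\to y'}(x)=\kappa_{y\to y'}(x)\prod_{i=1}^d\frac{x_i!}{(x_i-y_i)!}.$$
Let $X$ be the minimal continuous-time Markov chain on $\mathbb N^d$ with these steps. We assume that the coefficients $\kappa_{y\to y'}:\mathbb N^d\to(0,\infty)$ satisfy
$$\log\kappa_{y\to y'}(x)=o(\log|x|)\qquad\text{as }|x|\to\infty. \tag{1}$$
This includes *mass-action kinetics*, where the coefficients are constant. It also includes *variable-$\kappa$ mass-action kinetics*, where they are bounded above and away from zero.

**Theorem 1.** *Consider a weakly reversible network satisfying (1).*

1. *Every communicating class is closed.*
2. *The chain $X$ is non-explosive from every state and positive recurrent on every communicating class. (Absorbing states count as positive recurrent.)*
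3. *If $\pi$ is the stationary distribution of a class and $0<\theta<1$, then $\pi(|x|\ge K)\le K^{-\theta K}$ for all sufficiently large $K$.*

### Previous results

Part 1 is elementary and known [12]. Positive recurrence for constant coefficients is the *chemical recurrence conjecture*, stated by Anderson and Kim [6]. It was first proved in special cases: complex-balanced systems [4, 5], a family of binary networks with one linkage class [3], one-dimensional stoichiometry [14], and two species [1]. We know of two proofs in general.

* **Cappelletti and Cuniberti** [7, Theorem 3.1] prove parts 1 and 2 for variable-$\kappa$ kinetics. For each direction they define a height by a minimax over reaction paths, and show that its difference from a linear function takes finitely many values. They then add a discounted cost for the reactions that prepare a decrease of the height.
* **Peng, Deng, Zou and Li** [13] prove parts 1 and 2, and an equivalent form of part 3, for constant coefficients. They use a similar minimax level, bound the lengths of descending paths by induction on the dimension, and control competing time scales with layered Poisson clocks.

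Both papers then glue finitely many local functions, by adapting an affine approximation lemma from OpenAI's work on the deterministic model [11, Lemma 2.1].

### What is new

The main contribution is a simpler proof. It has two ingredients.

* **One direction suffices (Section 3).** We argue by contradiction, so we only need a direction adapted to the hypothetical counterexample. This removes the finite family of directions, with its tolerances, penalties and gluing estimates.
* **The measure supplies the test function (Section 4).** We read the boundary correction from the tails of the tilted measure, by formula (10), and estimate its drift only on average. This removes optimal paths, finiteness of the set of corrections, bounds on path lengths, and the analysis of preparatory reactions.

The only outside tools are textbook facts on Markov chains [10], limits along an ultrafilter, and the following classical result.

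**Dickson's lemma** [8]. *Every set $A\subseteq\mathbb N^d$ has a finite subset $F$ such that $A\subseteq\bigcup_{a\in F}(a+\mathbb N^d)$.*

Theorem 1 contains the main theorems of both [7] and [13]. Hypothesis (1), and part 3 for non-constant coefficients, go beyond their statements. Unlike [7], our proof does not produce an explicit Lyapunov function.

Several ideas come from earlier work. Comparing rates along logarithmic directions goes back to tiers and toric jets [2, 9]. Both [7] and [13] use return paths with $u$ held fixed, monotone corrections of a linear function, and Dickson's lemma. Weights of the form $n^{\theta w\cdot x}$ appear in [13]. Our Lemma 3 takes the place of the affine approximation lemma of [11] and, like it, treats the coordinates from the largest scale downward.

## 2. Reduction to a moment bound

A step $(u,y\to y')$ can be undone by following a path of reactions from $y'$ to $y$ with the same $u$. This proves part 1.

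Fix a state $o$ and let $\Gamma$ be its class. We may assume that $o$ is not absorbing. Then the total jump rate $q(x)$ is positive on $\Gamma$, and the jump chain of $X$ on $\Gamma$ is irreducible. Let $P$ be its transition matrix, and put
$$\nu_N=\frac1N\sum_{k=0}^{N-1}P^k(o,\cdot)\qquad(N\ge1).$$
Each $\nu_N$ is a finitely supported probability measure on $\Gamma$. We have $\nu_NP-\nu_N=(P^N(o,\cdot)-\delta_o)/N$ and $\nu_N(o)\ge1/N$. Hence every function $V\ge0$ satisfies
$$\sum_x\nu_N(x)\,\bigl(PV(x)-V(x)\bigr)\ \ge\ -\nu_N(o)V(o). \tag{2}$$

**Proposition 2.** *For each $\theta\in(0,1)$ there is $n_0>1$ such that*
$$\sum_x\nu_N(x)\,n^{\theta|x|}<e^n\qquad\text{for all }N\ge1\text{ and all real }n\ge n_0.$$

*Proof of Theorem 1 from Proposition 2.* Markov's inequality with $n=K$ gives
$$\nu_N(|x|\ge K)\le e^KK^{-\theta K}\qquad(K\ge n_0), \tag{3}$$
so the measures $\nu_N$ are tight. By the ergodic theorem for irreducible chains [10, §1.10], $\nu_N(x)$ converges to the reciprocal $\nu_\infty(x)$ of the mean return time of the jump chain to $x$, where $1/\infty=0$. By tightness, $\nu_\infty$ is a probability measure, and it also satisfies (3). Thus the jump chain is positive recurrent, with stationary distribution $\nu_\infty$.

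In particular, the jump chain visits $o$ infinitely often. The holding times at these visits are independent exponentials of rate $q(o)$. Their sum is almost surely infinite, so $X$ does not explode.

An excursion from $o$ visits $x$ on average $\nu_\infty(x)/\nu_\infty(o)$ times [10, §1.7]. So the mean return time of $X$ to $o$ is
$$\frac1{\nu_\infty(o)}\sum_{x\in\Gamma}\frac{\nu_\infty(x)}{q(x)}.$$
By (1), $1/q(x)\le C(1+|x|)$ on $\Gamma$ for some constant $C$, and so this sum is finite by (3). Since $o$ was arbitrary, part 2 follows.

Finally, $\pi$ is proportional to $\nu_\infty/q$ [10, §3.5]. Hence $\pi(|x|\ge K)\le C'\sum_{l\ge K}(1+l)e^ll^{-\theta l}$ for $K\ge n_0$. Since $\theta<1$ is arbitrary, part 3 follows. ∎

The rest of the paper proves Proposition 2.

## 3. A counterexample concentrates along one direction

Fix $\theta\in(0,1)$ and suppose that Proposition 2 fails for it. Then for each integer $m\ge2$ there is $N_m$ such that the set
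$$\Bigl\{n\in[m,\infty):\ \sum_x\nu_{N_m}(x)\,n^{\theta|x|}\ge e^n\Bigr\}$$
is nonempty. This set is closed, and it is bounded because $\nu_{N_m}$ has finite support. Let $n_m$ be its largest element.

We now suppress the index $m$ and write $n=n_m$ and $\nu=\nu_{N_m}$. Put
$$h(v)=\log\sum_x\nu(x)\,n^{\theta v\cdot x}\qquad(v\in\mathbb R^d).$$
This function is nondecreasing in each coordinate. Write $\mathbf 1_B$ for the indicator vector of a set $B$ of coordinates, and $\mathbf 1=(1,\dots,1)$. The choice of $n$ gives
$$h(0)=0,\qquad h(\mathbf 1)\ge n,\qquad h(t\mathbf 1)<n^t\quad\text{for all }t>1. \tag{4}$$

**Conventions.** To avoid extracting subsequences repeatedly, fix a free ultrafilter on the indices $m$. Limits, the symbol $o(1)$ and the word "eventually" refer to this ultrafilter. Thus $n\to\infty$, and every sequence in $[-\infty,\infty]$ has a limit. An object is *fixed* if it does not depend on $m$.

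The *degree* of a nonnegative sequence $A=(A_m)$ is
$$\deg A=\lim\log_nA\in[-\infty,\infty],\qquad\text{where }\log_n0=-\infty.$$
We call $A$ *negligible* if $\deg A=-\infty$. Note that $\deg(A+A')=\max(\deg A,\deg A')$. Consequently, subtracting a sequence of strictly smaller degree does not change the degree.

**Lemma 3.** *There is a fixed $w\in[0,1]^d$ with $\max_iw_i=1$ such that the tilted probability measure*
$$\tilde\nu(x)=e^{-h(w)}\,n^{\theta w\cdot x}\,\nu(x)$$
*has the following property. For every fixed $\varepsilon>0$, it gives negligible mass to the complement of*
$$T_\varepsilon=\{x\in\Gamma:\ |\log_n(1+x_i)-w_i|\le\varepsilon\text{ for all }i\}.$$

*Proof.* **Choice of $w$.** We construct fixed numbers $1=t_0>t_1>\cdots$ and a fixed partition of the coordinates into blocks $B_0,B_1,\dots$. The vector $w$ will equal $t_k$ on $B_k$.

Once $B_0,\dots,B_{k-1}$ are chosen, let $J_k$ be the set of remaining coordinates, and put
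$$w^k=\sum_{l<k}t_l\mathbf 1_{B_l},\qquad D_k(t)=\deg\bigl[h(w^k+t\mathbf 1_{J_k})-h(w^k)\bigr]\quad(t\ge0).$$
The function $D_k$ is nondecreasing. We maintain two properties:

* (a) $D_k(t_k)\ge t_k$ if $t_k>0$;
* (b) $D_k(t)\le t$ for all $t>t_k$ sufficiently close to $t_k$.

For $k=0$ they hold by (4). If $t_k=0$, set $B_k=J_k$ and $w=w^k$, and stop. Otherwise define, for $B\subseteq J_k$,
$$\ell_k(B)=h(w^k+t_k\mathbf 1_{J_k})-h(w^k+t_k\mathbf 1_B)\ \ge0.$$
Choose $B_k$ minimal under inclusion among the sets $B$ with $\deg\ell_k(B)<t_k$. Such sets exist because $\ell_k(J_k)=0$, and $B_k\neq\emptyset$ by (a). Then put
$$t_{k+1}=\sup\bigl(\{0\}\cup\{t\in[0,t_k]:D_{k+1}(t)\ge t\}\bigr).$$
Property (a) holds for $k+1$ because $D_{k+1}$ is nondecreasing. Since $D_{k+1}(t_k)=\deg\ell_k(B_k)<t_k$, it follows that $t_{k+1}<t_k$. Property (b) for $k+1$ now follows from the definition of the supremum.

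The sets $J_k$ shrink strictly, and $J_k=\emptyset$ forces $t_k=0$ by (a). So the construction stops. Since $B_0\ne\emptyset$, we have $\max_iw_i=1$.

**Concentration.** For any fixed $v$ we have $\sum_x\tilde\nu(x)n^{\theta(v-w)\cdot x}=e^{h(v)-h(w)}$. By Markov's inequality,
$$\theta\,(\log n)\,(v-w)\cdot x\ \le\ h(v)-h(w)+(\log n)^2 \tag{5}$$
outside a set of $\tilde\nu$-mass at most $e^{-(\log n)^2}$, which is negligible. Let $i\in B_k$. We apply (5) twice, and all the following bounds on $x$ hold outside sets of negligible mass.

*Upper bound.* Take $t\in(t_k,t_k+\varepsilon)$ as in (b), and let $v=w^k+t\mathbf 1_{J_k}$. Since $v\ge w\ge w^k$, (5) gives
$$\theta\,(\log n)\,(t-t_k)\,x_i\le h(v)-h(w^k)+(\log n)^2\le n^{t+o(1)}.$$
Hence eventually $1+x_i\le n^{w_i+\varepsilon}$.

*Lower bound.* There is nothing to prove if $t_k=0$. Otherwise let $v=w^k+t_k\mathbf 1_{B_k\setminus\{i\}}$. By the minimality of $B_k$,
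$$h(w)-h(v)\ \ge\ h(w^{k+1})-h(v)\ =\ \ell_k(B_k\setminus\{i\})-\ell_k(B_k)\ \ge\ n^{t_k-o(1)}.$$
So (5) gives
$$x_i+\sum_{j\in J_{k+1}}x_j\ \ge\ (w-v)\cdot x\ \ge\ n^{t_k-o(1)}.$$
Each $j\in J_{k+1}$ has $w_j\le t_{k+1}<t_k$. By the upper bound, the sum over $j$ is therefore at most $n^c$ for some fixed $c<t_k$. Hence eventually $x_i\ge n^{w_i-\varepsilon}$. ∎

We now let $\varepsilon$ tend to zero slowly. Let $k_m$ be the largest integer $k\in[1,m]$ with $\tilde\nu(\Gamma\setminus T_{1/k})\le n^{-k}$, or $1$ if there is none. Lemma 3 gives $k_m\to\infty$. So the set $T=T_{1/k_m}$ satisfies
$$\tilde\nu(\Gamma\setminus T)\text{ is negligible},\qquad \min_{x\in T}\,w\cdot x\to\infty. \tag{6}$$

For $x\ge y$, each of the $y_i$ factors of $x_i!/(x_i-y_i)!$ lies between $(1+x_i)/(1+y_i)$ and $1+x_i$. On $T$ we also have $|x|=n^{1+o(1)}$, so $\kappa_{y\to y'}(x)=n^{o(1)}$ by (1). Therefore
$$\lambda_{y\to y'}(x)=n^{w\cdot y+o(1)}\qquad\text{uniformly over }x\in T\text{ with }x\ge y. \tag{7}$$
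Let $M$ bound $|y|$ and $|y'|$ over all reactions. Then (7) gives
$$n^{-o(1)}\le q(x)\le n^{M+o(1)}\qquad\text{uniformly on }T. \tag{8}$$

## 4. The contradiction

We construct a function $V\ge0$ that violates (2).

### 4.1. The test function

Put $\eta=1-\theta$, and define a measure $\mu$ on $\mathbb N^d$ by
$$\mu(x)=\tilde\nu(x)/q(x)\quad\text{for }x\in T,\qquad\mu(x)=0\quad\text{otherwise}. \tag{9}$$
By (6) and (8), its total mass has degree in $[-M,0]$. Define
$$s(a)=\frac1\eta\,\deg\mu(a+\mathbb N^d),\qquad\varphi(x)=w\cdot x+s(x),\qquad V(x)=e^{-h(w)}\,n^{\theta\varphi(x)}, \tag{10}$$
with $n^{-\infty}=0$. The function $s:\mathbb N^d\to[-\infty,0]$ is fixed and nonincreasing, and $s(0)$ is finite.

By Dickson's lemma, $s$ attains a maximum on every nonempty subset of $\mathbb N^d$. The same lemma covers the set $\{s<c\}$ by finitely many fixed orthants $a+\mathbb N^d$ with $s(a)<c$. This gives the *strict* inequality
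$$\deg\mu(\{s<c\})<\eta c\qquad\text{for every fixed real }c. \tag{11}$$
If $s(a)$ is finite, remove the set $\{s<s(a)\}$ from $a+\mathbb N^d$. By (11), the degree of its mass does not change:
$$\deg\mu(E_a)=\eta\,s(a),\qquad\text{where }E_a=\{x\ge a:\ s(x)=s(a)\}. \tag{12}$$

### 4.2. An extremal descending step

Call a step *descending* if it strictly lowers $\varphi$, and *ascending* if it strictly raises $\varphi$.

Descending steps exist. Indeed, by (12) with $a=0$, the fixed set $E_0$ eventually meets $T$. By (6), $w\cdot x$ is therefore unbounded on $E_0\cap\Gamma$. On that set $\varphi(x)=w\cdot x+s(0)$, so $\varphi$ is not constant on $\Gamma$. Since $\Gamma$ is a communicating class, some step lowers $\varphi$.

Put
$$\alpha(u,y)=\varphi(u+y)-w\cdot u=w\cdot y+s(u+y).$$
This is nonincreasing in $u$, and the step $(u,y\to y')$ is descending exactly when $\alpha(u,y')<\alpha(u,y)$. Let
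$$r=\max\{\alpha(u,y):\ (u,y\to y')\text{ is descending}\}.$$
The maximum is attained, because there are finitely many reactions and $s$ attains a maximum on every nonempty set. It is a fixed real number, since a descending step has $\alpha(u,y)>-\infty$.

Weak reversibility gives
$$\alpha(u,y)<\alpha(u,y')\le r\qquad\text{for every ascending step }(u,y\to y'). \tag{13}$$
To see this, follow a path of reactions from $y'$ back to $y$, keeping $u$ unchanged. Along this path $\alpha(u,\cdot)$ ends lower than it starts, so the path has a first descending step. That step starts from a value that is at least $\alpha(u,y')$ and at most $r$.

### 4.3. Losses exceed gains

Expand the left side of (2) as a sum over steps. The step $(u,y\to y')$, from $x=u+y\in\Gamma$ to $x'=u+y'$, contributes
$$\nu(x)\,\frac{\lambda_{y\to y'}(x)}{q(x)}\,\bigl(V(x')-V(x)\bigr).$$
Only finitely many contributions are nonzero. Let $G$ be the sum of the positive ones and $-L$ the sum of the negative ones. Then (2) says that
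$$L\le G+\nu(o)V(o). \tag{14}$$
For $x\in T$ we have $e^{-h(w)}\nu(x)/q(x)=\mu(x)\,n^{-\theta w\cdot(u+y)}$. By (7), the contribution of a step from $x\in T$ therefore equals
$$\mu(x)\;n^{\eta\,w\cdot y+o(1)}\,\bigl(n^{\theta\alpha(u,y')}-n^{\theta\alpha(u,y)}\bigr), \tag{15}$$
with a uniform $o(1)$.

**States outside $T$ give negligible gains.** Since $s\le0$, every step satisfies $\nu(x)V(x')\le n^M\tilde\nu(x)$. So the steps from states outside $T$ contribute at most $n^M\tilde\nu(\Gamma\setminus T)$ to $G$. Also $\nu(o)V(o)\le\tilde\nu(o)$, and eventually $o\notin T$. Both quantities are negligible by (6).

**The other gains have degree less than $r$.** Fix a reaction $y\to y'$. By (13), each of its ascending steps starts in the set $\{s<r-w\cdot y\}$ and has $\alpha(u,y')\le r$. By (15), those that start in $T$ contribute in total at most
$$\mu(\{s<r-w\cdot y\})\;n^{\eta\,w\cdot y+\theta r+o(1)}.$$
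By (11), the degree of this bound is strictly less than
$$\eta(r-w\cdot y)+\eta\,w\cdot y+\theta r=r.$$
There are finitely many reactions, so the right side of (14) has degree less than $r$.

**The losses have degree at least $r$.** Fix a descending step $(u,y\to y')$ with $\alpha(u,y)=r$. Put $a=u+y$ and $r'=\alpha(u,y')<r$. For every $x=a+z\in E_a$, the translated step $(u+z,y\to y')$ starts at $x$ and satisfies
$$\alpha(u+z,y)=r,\qquad\alpha(u+z,y')\le r'.$$
The equality holds because $s(x)=s(a)$, and the inequality because $s$ is nonincreasing. Summing (15) over $x\in E_a\cap T$ gives
$$L\ \ge\ \mu(E_a)\;n^{\eta\,w\cdot y+o(1)}\,\bigl(n^{\theta r}-n^{\theta r'}\bigr).$$
By (12), the right side has degree $\eta\,s(a)+\eta\,w\cdot y+\theta r=r$.

Thus the left side of (14) has degree at least $r$, while its right side has degree less than $r$. This contradiction proves Proposition 2, and with it Theorem 1. ∎
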